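\documentclass[a4paper,11pt]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rdom}{rdom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Exact Convexification of\\ Generalized Nash Equilibrium Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study generalized Nash equilibrium problems (GNEPs) whose strategy sets and cost functions are arbitrary. Harks and Schwarz showed that the equilibria of such a game are those equilibria of a convexified game which satisfy two non-convex side conditions, and that the convexified game can be jointly convex only for a special class of instances. We remove both side conditions and the restriction on the instance. With two additional variables per player, every GNEP with at least two players becomes a jointly convex GNEP with linear costs whose equilibria correspond one-to-one to the original ones. Approximate equilibria can be rounded without loss, and the number two is optimal for every player. For bounded integer games, the shared set can be chosen as a polyhedron whose separation problem reduces to the players' own convexified problems. Finally, we show that shared constraints cannot be avoided in general, and we characterize the compact games that admit a continuous, regret-preserving exact convexification without them.
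\end{abstract}

\section{Introduction}
Generalized Nash equilibrium problems describe competition in which the actions open to a player depend on what the others do, as with joint capacities in a network or budgets in a market. Most of their theory assumes convexity, and the best understood case is that of a single convex constraint set shared by all players; see Rosen~\cite{Rosen} and the survey~\cite{FK}. Games with integer variables fall outside this theory. Harks and Schwarz~\cite{HS} proposed to bring them back by convexifying the problem of every player. This keeps all equilibria, but it may create new ones. Our aim is a convexification which creates none.

We first fix the model. There is a set $N=\{1,\dots,n\}$ of $n\ge2$ players. Player $i$ controls $x_i\in\R^{k_i}$, and we write $x=(x_i,x_{-i})\in\R^k$ with $k=\sum_i k_i$. An instance $I=(N,(X_i(\cdot))_{i\in N},(\pi_i)_{i\in N})$ specifies cost functions $\pi_i:\R^k\to\R$ and strategy sets $X_i(x_{-i})\subseteq\R^{k_i}$. The value function of player $i$ is
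\[
v_i(x_{-i}):=\inf\{\pi_i(y_i,x_{-i})\mid y_i\in X_i(x_{-i})\}.
\]
Let $G_i:=\{x\mid x_i\in X_i(x_{-i})\}$, so that $\F:=\bigcap_i G_i$ is the set of feasible profiles. For $x\in\F$ we define the \emph{regret} of player $i$ and the gap function of Nikaido and Isoda~\cite{NI} by
\[
r_i(x):=\pi_i(x)-v_i(x_{-i})\in[0,\infty],\qquad \hat V(x):=\sum_{i\in N}r_i(x).
\]
A \emph{generalized Nash equilibrium} (GNE) is an element of $\E:=\{x\in\F\mid\hat V(x)=0\}$. The instance is \emph{jointly convex} if all $G_i$ equal one convex set. It is a \emph{standard} Nash equilibrium problem (NEP) if no $X_i(x_{-i})$ depends on $x_{-i}$.

As in~\cite{HS}, we put $\rdom X_i:=\{x_{-i}\mid x\in\F\}$ and $S_i:=\{x\in G_i\mid x_{-i}\in\rdom X_i\}$. We call $I$ \emph{closed} if all $G_i$ are closed and all $\pi_i$ are lower semicontinuous. We call it \emph{compact} if, in addition, all $S_i$ are bounded and all $\pi_i$ are continuous. In that case $\F$, $\rdom X_i$ and $S_i$ are compact.

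The convexified problem of player $i$ is encoded by the set
\[
\Phi_i(x_{-i}):=\conv\{(y_i,\zeta)\mid y_i\in X_i(x_{-i}),\ \zeta\ge\pi_i(y_i,x_{-i})\}.
\]
A \emph{convexified instance} in the sense of~\cite{HS} is a GNEP in which, for all $x_{-i}\in\rdom X_i$, player $i$ minimizes the convex envelope $\phi_i(y_i,x_{-i})=\inf\{\zeta\mid(y_i,\zeta)\in\Phi_i(x_{-i})\}$ over $\conv X_i(x_{-i})$. One exists if these envelopes are finite. The main result of that paper is the following.

\begin{theorem}[{Harks and Schwarz~\cite[Theorem~2]{HS}}]\label{thm:HS}
Let $I^{\mathrm{conv}}$ be a convexified instance for $I$ and let $x\in\F$. Then $x$ is a GNE of $I$ if and only if $x$ is a GNE of $I^{\mathrm{conv}}$ and $\phi_i(x)=\pi_i(x)$ for all $i\in N$.
\end{theorem}

This result has three limitations. First, the side conditions $x\in\F$ and $\phi_i(x)=\pi_i(x)$ are non-convex, and an equilibrium of $I^{\mathrm{conv}}$ may violate them. The mixed equilibrium of matching pennies is an example. Second, $I^{\mathrm{conv}}$ can be chosen jointly convex only if $I$ is \emph{restrictive-closed}~\cite[Theorem~7]{HS}, which already fails for some games with four feasible profiles. Third, the functions $\phi_i$ need not be regular. In~\cite[Section~4]{HS}, the authors ask whether their method can be adapted to give shared constraints together with regular costs that preserve the original equilibria.

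\subsection{Our Results and Organization of the Paper}
We keep the convexified problems $\Phi_i(x_{-i})$, but allow them to be described with additional variables. In Section~\ref{sec:main} we prove our main result, Theorem~\ref{thm:main}. For \emph{every} instance $I$, two additional variables per player suffice to obtain a jointly convex game with linear costs whose equilibria project bijectively onto $\E$. No side condition remains. Moreover, up to any threshold on $\varepsilon$ fixed in advance, a point with gap at most $\varepsilon$ in the new game projects to within distance $\sqrt\varepsilon$ of an originally feasible profile with gap at most $\varepsilon$. The shared set is built from the constraints and costs alone, without best responses or value functions. It is closed if $I$ is closed. If $I$ is compact, it can be made compact at the unavoidable price of one additional, known equilibrium (Theorem~\ref{thm:compact}).

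In Section~\ref{sec:lower} we show that the dimension is optimal. For every $n$, there is a finite game for which each player needs two additional variables in every exact convexification with linear costs (Theorem~\ref{thm:lower}).

In Section~\ref{sec:poly} we consider a class containing all bounded integer games with rational costs and the bounded hole-free linear mixed-integer games of~\cite{HS} with rational data. Here the shared set can be chosen polyhedral, and its separation problem reduces in polynomial time to the players' problems at a single integer profile (Theorem~\ref{thm:poly}).

In Section~\ref{sec:nep} we ask whether one can go further and always obtain a standard convex NEP with continuous costs. The answer is no. For compact instances, we show that a continuous, regret-preserving reformulation of this kind exists if and only if the value functions are continuous (Theorem~\ref{thm:nep}).

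\subsection{Related Work}
\paragraph{Convexification and Lifting.}
The closest work is~\cite{HS}. Its Lemma~4 observes that a jointly constrained game has a jointly convex convexification if all strategies are extreme points. We force extremality by the classical lifting to a paraboloid, see e.g.~\cite{ES}. Second moments also appear in the work of Guo, Bodur and Taylor~\cite{GBT}, who convert the players' problems in mixed-binary quadratic games without coupling constraints into completely positive programs. Carvalho et al.~\cite{CnP} use convexified games to compute \emph{mixed} equilibria. Lifting alone does not exclude such mixtures. The new ingredient here is a concave cost rebate (Lemma~\ref{lem:rebate}) which excludes them and leaves the problems $\Phi_i(x_{-i})$ unchanged.

\paragraph{Convex GNEPs and Reductions to NEPs.}
Stein and Sudermann-Merx~\cite{SSM} studied the gap function of linear GNEPs, and Dreves~\cite{Dreves} gave a finite algorithm for computing all their equilibria. Reductions of GNEPs to NEPs usually rest on exact penalization~\cite{BP}. Lefebvre, Salas and Schmidt~\cite{LSS} obtain a reduction with one extra player for linear games, smooth convex games with a Slater-type condition, and purely integer linear games. They also show that their technique fails for mixed-integer linear games. Section~\ref{sec:nep} combines a penalty with our rebate. It adds no player and always produces a convex game.

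\paragraph{Non-Convex and Discrete GNEPs.}
Sagratella~\cite{Sag} and Duguet et al.~\cite{BC1,BC2} developed branching and cutting methods for mixed-integer GNEPs, and Harwood and Papageorgiou~\cite{HP} compute normalized equilibria of non-convex games. For finite games with shared constraints, Hao et al.~\cite{Hao}, extending~\cite{DS}, describe the equilibria as the mixed-integer solutions of a system of conditional inequalities. The constraints in Section~\ref{sec:poly} are switched on and off in a similar way. All of these approaches retain the integrality or non-convexity of the original feasible set. Deciding whether a pure equilibrium exists is $\Sigma_2^p$-complete already for integer programming games~\cite{CLP}, and we make no claim that convexification removes this hardness.

\section{Exact Convexification}\label{sec:main}
Suppose that player $i$ controls $u_i=(x_i,w_i)\in\R^{k_i+d_i}$. A convex set $W\subseteq\prod_i\R^{k_i+d_i}$ and affine cost functions $c_i$ define a jointly convex game $I(W)$ with strategy sets $W_i(u_{-i}):=\{u_i\mid u\in W\}$. We denote its regrets and its gap function by $r_i^W$ and $\hat V^W$. A \emph{lifting} is a map $\iota$ on $\F$ of the form $\iota(x)=(x,w(x))$.

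\begin{definition}\label{def:conv}
The game $I(W)$ together with a lifting $\iota:\F\to W$ is a \emph{linear convexification} of $I$ if, for all $x\in\F$ and $i\in N$:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $c_i(\iota(x))=\pi_i(x)$;
\item\label{L2} $\Phi_i(x_{-i})=\{(y_i,\zeta)\mid c_i((y_i,w_i),\iota(x)_{-i})\le\zeta\text{ for some }(y_i,w_i)\in W_i(\iota(x)_{-i})\}$.
\end{enumerate}
It is \emph{exact} if every GNE of $I(W)$ lies in $\iota(\F)$.
\end{definition}

Condition~\ref{L2} says that, at $\iota(x)$, every player faces an extended formulation of her convexified problem from~\cite{HS}. The infimum of $\zeta$ over $\Phi_i(x_{-i})$ is $v_i(x_{-i})$. Hence every linear convexification satisfies
\begin{equation}\label{eq:regret}
r_i^W(\iota(x))=r_i(x)\qquad\text{for all }x\in\F,\ i\in N.
\end{equation}
This identity is the counterpart of Theorem~\ref{thm:HS}. Exactness is the additional property that we seek: together with~\eqref{eq:regret}, it says that the equilibrium set of $I(W)$ is precisely $\iota(\E)$. The assumption $n\ge2$ is needed for this, since the minimizers of a single convex problem form a convex set.

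We will repeatedly use the following observation, which is familiar for linear GNEPs, cf.~\cite{SSM}.

\begin{lemma}\label{lem:face}
The functions $r_i^W:W\to[0,\infty]$ are concave. In particular, if $r_i^W$ vanishes at a convex combination of points of $W$ with positive weights, then it vanishes at each of these points.
\end{lemma}
\begin{proof}
Let $a',b'\in W$ arise from $a,b\in W$ by deviations of player $i$, and let $0<\lambda<1$. Then $\lambda a'+(1-\lambda)b'\in W$ arises from $\lambda a+(1-\lambda)b$ by a deviation of player $i$. As $c_i$ is affine, her gain is the same convex combination of the two gains. Now take suprema over $a'$ and $b'$.
\end{proof}

We can now state our main theorem. The additional variables of player $i$ are called $z_i$ and $s_i$, and we write $u=(x,z,s)$. The norm $\|\cdot\|$ is Euclidean.

\begin{theorem}\label{thm:main}
Let $I$ be any instance of the GNEP and let $H>0$. Then $I$ has a linear convexification $I(W)$ with $d_i=2$ and $c_i(u)=z_i$ for all $i\in N$ such that the following statements hold.
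\begin{enumerate}
\item\label{m1} A point $u$ is a GNE of $I(W)$ if and only if $u=\iota(x)$ for a GNE $x$ of $I$.
\item\label{m2} For every $u=(x,z,s)\in W$ with $\hat V^W(u)<H$, there is $\bar x\in\F$ with
\[
\hat V(\bar x)+\|\bar x-x\|^2\le\hat V^W(u).
\]
\item\label{m3} If $I$ is closed, then $W$ is closed.
\end{enumerate}
\end{theorem}

\subsection{Frames and Rebates}
The construction has two steps. We first build a convex set that offers the right deviations, and then modify it to destroy all unwanted equilibria. We describe the second step first, since it will be used again in Section~\ref{sec:poly}.

Given convex functions $q_j:\R^{k_j}\to\R$, write $q(x):=(q_j(x_j))_{j\in N}$ and define
\[
\iota(x):=(x,\pi(x),q(x)),\qquad \sigma_j(u):=s_j-q_j(x_j),\qquad \bar\sigma_i(u):=\sum_{j\ne i}\sigma_j(u).
\]
We call the concave function $\sigma_j$ the \emph{slack} of player $j$. Let $K:=\{(0,z,s)\mid z,s\ge0\}$.

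\begin{definition}
A \emph{frame} for $I$ is a convex set $C$ with $C+K=C$ and $\sigma\ge0$ on $C$ such that:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\{u\in C\mid\sigma(u)=0\}=\{(x,z,q(x))\mid x\in\F,\ z\ge\pi(x)\}$;
\item\label{C2} $\Phi_i(x_{-i})=\{(y_i,\zeta)\mid((y_i,\zeta,t),\iota(x)_{-i})\in C\text{ for some }t\}$ for all $x\in\F$ and $i\in N$.
\end{enumerate}
\end{definition}

We grant every player a \emph{rebate} on her cost. It equals her own slack, capped at twice the total slack of her rivals:
\begin{equation}\label{eq:W}
e_i(u):=\min\{\sigma_i(u),\,2\bar\sigma_i(u)\},\qquad W:=\{u=(x,z,s)\mid(x,z+e(u),s)\in C\}.
\end{equation}
If no rival has slack, a player cannot earn a rebate. As soon as somebody has slack, the players start to outbid each other.

\begin{lemma}\label{lem:rebate}
If $C$ is a frame, then $C\subseteq W$, and $I(W)$ with costs $c_i(u)=z_i$ is an exact linear convexification of $I$.
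\end{lemma}
\begin{proof}
Each $e_i$ is concave, independent of $z$ and nondecreasing in $s$. Since $C$ is convex and $C+K=C$, the set $W$ is convex. We have $\sigma\ge0$ and $e\ge0$ on both $C$ and $W$, and thus $C\subseteq W$. If $\sigma(u)\ge0$ and $\bar\sigma_i(u)=0$ for some $i$, then $e(u)=0$, so $u\in W$ if and only if $u\in C$. Hence~\ref{C1} and~\ref{C2} give $\iota(\F)\subseteq W$, \ref{L1} and~\ref{L2}.

Next, let $u\in W$ satisfy $\sigma_i(u)<2\bar\sigma_i(u)$. Raising $s_i$ by a small $\delta>0$ raises $e_i$ by $\delta$ and lowers no other rebate. Therefore
\begin{equation}\label{eq:move}
\big((x_i,z_i-\delta,s_i+\delta),u_{-i}\big)\in W\qquad\text{for all small }\delta>0,
\end{equation}
and $u$ is not a GNE. If $\sigma(u)\ne0$, then a player $i$ with minimal slack satisfies $\bar\sigma_i(u)\ge\max_j\sigma_j(u)>0$, and hence $\sigma_i(u)<2\bar\sigma_i(u)$.

Thus every GNE $u$ has $\sigma(u)=0$. By~\ref{C1}, it has the form $(x,z,q(x))$ with $x\in\F$ and $z\ge\pi(x)$. Again by~\ref{C1}, player $i$ may lower $z_i$ to $\pi_i(x)$. It follows that $u=\iota(x)$.
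\end{proof}

\subsection{Proof of the Main Theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $I$ is not closed, put $q_j(x_j):=\|x_j\|^2$ and $Q:=\{u\mid\sigma(u)\ge0\}$. If $I$ is closed, we add a growth condition, which is needed only for statement~\ref{m3}. In this case the function
\[
\beta(r):=\sup\big(\{0\}\cup\{-\pi_i(x)\mid i\in N,\ x\in\F,\ \textstyle\max_j\|x_j\|\le r\}\big)
\]
is finite and nondecreasing. So $\gamma(r):=\int_0^{r+1}\beta(t)^2\,dt$ is convex and nondecreasing, and $\gamma\ge\beta^2$. We put $q_j(x_j):=\|x_j\|^2+\gamma(\|x_j\|)$ and
\[
Q:=\Big\{u\;\Big|\;\sigma(u)\ge0,\ z_i\ge-\big(\textstyle\sum_j s_j\big)^{1/2}\text{ for all }i\in N\Big\}.
\]
In both cases, $Q$ is convex, $Q+K=Q$ and $\iota(\F)\subseteq Q$. Now define
\begin{align*}
A_0&:=\{u\in Q\mid x\in\F,\ z\ge\pi(x)\},\\
A_i&:=\{u\in Q\mid x\in G_i,\ z_i\ge\pi_i(x),\ \sigma_i(u)\ge H\}\qquad(i\in N).
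\end{align*}
Let $A:=A_0\cup A_1\cup\dots\cup A_n$ and $C:=\conv A$, and let $W$ be given by~\eqref{eq:W}. The set $A_i$ holds the deviations of player $i$, marked by her slack. Indeed, if $a=(x,z,s)\in A_0$, $y_i\in X_i(x_{-i})$ and $\zeta\ge\pi_i(y_i,x_{-i})$, then
\begin{equation}\label{eq:dev}
\big((y_i,\zeta,t),a_{-i}\big)\in A_i\qquad\text{for all large }t.
\end{equation}

\emph{Statement~\ref{m1}.} By Lemma~\ref{lem:rebate} and~\eqref{eq:regret}, it suffices to show that $C$ is a frame. Clearly $C+K=C$ and $C\subseteq Q$. Write a point $b=(x,z,s)\in C$ as a convex combination $\sum_m\lambda_ma^m$ with $\lambda_m>0$ and $a^m=(x^m,z^m,s^m)\in A$. Since $q_j-\|\cdot\|^2$ is convex,
\begin{equation}\label{eq:var}
\sigma_j(b)\ge\sum_m\lambda_m\big(\sigma_j(a^m)+\|x_j^m-x_j\|^2\big)\qquad\text{for all }j\in N.
\end{equation}
So $\sigma_j(b)=0$ implies $x_j^m=x_j$ and $a^m\notin A_j$ for all $m$.

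If all slacks of $b$ vanish, then $a^m\in A_0$ and $x^m=x$ for all $m$. This gives ``$\subseteq$'' in~\ref{C1}, and ``$\supseteq$'' holds because the right-hand side of~\ref{C1} lies in $A_0$. If the slacks of all $j\ne i$ vanish, then $a^m\in A_0\cup A_i$ and $x^m_{-i}=x_{-i}$ for all $m$. Hence $x_i^m\in X_i(x_{-i})$ and $z_i^m\ge\pi_i(x_i^m,x_{-i})$, which yields $(x_i,z_i)\in\Phi_i(x_{-i})$. This gives ``$\supseteq$'' in~\ref{C2}. The other inclusion follows from~\eqref{eq:dev} with $a=\iota(x)$ by taking convex combinations.

\emph{Statement~\ref{m2}.} Let $u=(x,z,s)\in W$, and write $b:=(x,z+e(u),s)=\sum_m\lambda_ma^m$ as above. Let $M:=\{m\mid a^m\in A_0\}$. Fix a player $i$ and strategies $y^m\in X_i(x^m_{-i})$ for $m\in M$.

For $m\in M$, replace the block of player $i$ in $a^m$ by $(y^m,\pi_i(y^m,x_{-i}^m),t)$. For $m\notin M$, replace $s_i^m$ by $t$. If $t$ is large, the new points lie in $A$, by~\eqref{eq:dev} and $A+K=A$. Their convex combination $b'\in C$ then satisfies $b'_{-i}=b_{-i}$ and $\sigma_i(b')\ge\max\{\sigma_i(u),2\bar\sigma_i(u)\}$.

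Define $u'$ by $u'_{-i}:=u_{-i}$ and $u'_i:=b'_i-(0,2\bar\sigma_i(u),0)$. Then $e_i(u')=2\bar\sigma_i(u)$, and $e_j(u')\ge e_j(u)$ for $j\ne i$. Thus $(x',z'+e(u'),s')\in b'+K\subseteq C$, that is, $u'\in W$. Using $e_i(u)\le\sigma_i(u)$ and $z_i^m\ge\pi_i(x^m)$ for $m\in M$, we get
\[
r_i^W(u)\ge z_i-z_i'\ge\sum_{m\in M}\lambda_m\big(\pi_i(x^m)-\pi_i(y^m,x^m_{-i})\big)+2\bar\sigma_i(u)-\sigma_i(u).
\]
We take the supremum over the $y^m$ and sum over $i$. Since $2n-3\ge1$ and $\sigma(u)=\sigma(b)$, inequality~\eqref{eq:var} gives
\begin{align*}
\hat V^W(u)&\ge\sum_{m\in M}\lambda_m\hat V(x^m)+(2n-3)\sum_{j\in N}\sigma_j(u)\\
&\ge\sum_{m\in M}\lambda_m\big(\hat V(x^m)+\|x^m-x\|^2\big)+\sum_{m\notin M}\lambda_mH.
\end{align*}
The last expression is a weighted average, so one of the averaged terms is at most $\hat V^W(u)$. If $\hat V^W(u)<H$, its index $m$ lies in $M$, and $\bar x:=x^m$ is as required.

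\emph{Statement~\ref{m3}.} Let $I$ be closed. Then $A$ is closed. As $e$ is continuous, it suffices to show that $C$ is closed. Consider a convergent sequence $\sum_m\lambda_m^\nu a^{m,\nu}\to b$ of convex combinations of points of $A$. By Carath\'eodory's theorem, the number of terms can be fixed, and we may assume $\lambda_m^\nu\to\lambda_m$.

The vectors $\lambda_m^\nu s^{m,\nu}$ are nonnegative and have a convergent sum, so they are bounded. By the definition of $Q$, there is therefore a constant $L$ with
\[
\|\lambda_m^\nu x^{m,\nu}\|\le L\sqrt{\lambda_m^\nu}\qquad\text{and}\qquad\lambda_m^\nu z_i^{m,\nu}\ge-L\sqrt{\lambda_m^\nu}.
\]
The vectors $\lambda_m^\nu z^{m,\nu}$ are thus bounded below and have a convergent sum, so they are bounded as well. Along a subsequence, each $\lambda_m^\nu a^{m,\nu}$ converges. The limit lies in $\lambda_mA$ if $\lambda_m>0$, and it lies in $K$ if $\lambda_m=0$. Hence $b\in C+K=C$.
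\end{proof}

In~\cite[Corollary~1]{HS}, a gap function is minimized over the non-convex set $\F$, and the costs have to be compared afterwards. Theorem~\ref{thm:main}, Lemma~\ref{lem:face} and~\eqref{eq:regret} give the following replacement.

\begin{corollary}
The equilibria of $I$ correspond one-to-one to the zeros of the nonnegative concave function $\hat V^W$ on the convex set $W$. If $H>\inf_{\F}\hat V$, then $\inf_W\hat V^W=\inf_{\F}\hat V$.
\end{corollary}

\subsection{Compact Shared Sets}
If $\F\neq\emptyset$, the set $W$ above is unbounded. This cannot be avoided in general, because a jointly convex game with affine costs on a nonempty compact set always has an equilibrium~\cite{Rosen}, while $I$ may have none. We show that one additional equilibrium is all that compactness costs.

\begin{theorem}\label{thm:compact}
Let $I$ be compact with $\F\ne\emptyset$. Then $I$ has a linear convexification $I(W^*)$ with $d_i=2$, $c_i(u)=z_i$ and compact $W^*$ whose equilibrium set is $\iota(\E)\cup\{o\}$. Here $o$ is the unique minimizer of $\sum_iz_i$ over $W^*$.
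\end{theorem}
\begin{proof}
Take $W$ from the proof of Theorem~\ref{thm:main}. Choose $R$ such that $S_i\subseteq[-R,R]^k$ and $|\pi_i|\le R$ on $S_i$ for all $i$. Let $\rho$ be an upper bound for all $q_j$ on this box, let $T>\max\{2\rho,\rho+H,R^2\}$, and put
\[
W^T:=\{u\in W\mid x\in[-R,R]^k,\ z\le R\one,\ s\le T\one\}.
\]
This set is closed and convex. It is bounded because $s\ge0$ and $z_i\ge-\sqrt{nT}-T$ on it. It contains $\iota(\F)$. By the choice of $T$, it also contains the points $((y_i,\pi_i(y_i,x_{-i}),T),\iota(x)_{-i})\in A_i$ for all $x\in\F$ and $y_i\in X_i(x_{-i})$. Hence $I(W^T)$ is still a linear convexification. We claim:
\begin{equation}\label{eq:claim}
\text{at every $u\in W^T$ with $\sigma(u)\ne0$ and $s\ne T\one$, some player can improve within $W^T$.}
\end{equation}
If $s_j<T$ for all $j$, let $i$ have minimal slack. If $s_j=T$ for some $j$, let $i$ be any player with $s_i<T$, and note that $\sigma_i(u)\le T<2(T-\rho)\le2\sigma_j(u)$. In both cases $s_i<T$ and $\sigma_i(u)<2\bar\sigma_i(u)$, so~\eqref{eq:move} proves the claim.

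Let $D_i$ be the projection of $W^T$ to the coordinates $(x_i,z_i)$. Fix $x^0\in\F$ and put
\[
o:=(x^0,\ \pi(x^0)-t\one,\ q(x^0)+t\one).
\]
Here $t>0$ is so large that, for every $i$, the $z_i$-coordinate of $o$ is smaller than all values of $z_i$ on $D_i$. Since $e(o)=t\one$, we have $o\in W$. Define
\[
B_i:=\conv\big((D_i\times\{T\})\cup\{o_i\}\big),\qquad B:=\prod_{i\in N}B_i,\qquad W^*:=\conv(W^T\cup B).
\]
The set $W^*$ is compact. By concavity, all slacks are positive on $B$, and hence on $W^*\setminus W^T$. So the strategy sets at the points of $\iota(\F)$ have not changed, and $I(W^*)$ is a linear convexification. The point $o_i$ is the unique minimizer of $z_i$ on $B_i$. Therefore $o$ is the unique minimizer of $\sum_iz_i$ on $W^*$, it is a GNE, and no other point of $B$ is a GNE.

Now let $u=(1-\lambda)a+\lambda b$ be a GNE, with $a\in W^T$ and $b\in B$. We apply Lemma~\ref{lem:face}. If $\lambda>0$, then $b$ is a GNE, so $b=o$. If $\lambda<1$, then $a$ is a GNE. Its $s$-part differs from $T\one$, since otherwise $a\in B\setminus\{o\}$. By~\eqref{eq:claim} we get $\sigma(a)=0$, and the end of the proof of Lemma~\ref{lem:rebate}, together with~\eqref{eq:regret}, gives $a\in\iota(\E)$.

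It remains to exclude $0<\lambda<1$. In this case $(1-\mu)a+\mu o$ would be a GNE for all $0<\mu<\lambda$, again by Lemma~\ref{lem:face}. For small $\mu$, this point lies in $W^T$, has positive slacks and has $s_j<T$ for all $j$. This contradicts~\eqref{eq:claim}.
\end{proof}

\section{The Number of Additional Variables}\label{sec:lower}
No player can do with fewer than two additional variables, however many the others receive.

\begin{theorem}\label{thm:lower}
For every $n\ge2$, there is a standard NEP with four strategies per player such that every exact linear convexification has $d_i\ge2$ for all $i\in N$.
\end{theorem}
\begin{proof}
Let $X_i:=\{0,1,2,3\}\subseteq\R$ and $(g(0),g(1),g(2),g(3)):=(3,2,0,3)$. On $\prod_jX_j$, put
\[
\pi_i(x):=\begin{cases}g(x_i)&\text{if }\max_{j\ne i}x_j=0,\\ x_i&\text{if }\max_{j\ne i}x_j=1,\\ -x_i&\text{if }\max_{j\ne i}x_j\ge2.\end{cases}
\]
Suppose that an exact linear convexification has $d_i\le1$ for some $i$. Let $x$ be the profile with $x_i=1$ and $x_{-i}=0$. All rivals of $i$ have regret zero at $x$, and by~\eqref{eq:regret} also at $\iota(x)$.

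Consider the affine map $\tau(y_i,w_i):=(y_i,c_i((y_i,w_i),\iota(x)_{-i}))$ from $\R^{1+d_i}$ to $\R^2$. The points $(0,3)$, $(2,0)$ and $(3,3)$ are the lowest points of $\Phi_i(0)$ on their vertical lines. By~\ref{L2}, they are images of strategies in $W_i(\iota(x)_{-i})$. Let $a^0,a^2,a^3\in W$ be the profiles obtained by combining these strategies with $\iota(x)_{-i}$. The three image points are affinely independent and $1+d_i\le2$, so $\tau$ is injective. By~\ref{L1},
\[
\tau(\iota(x)_i)=(1,2)=\tfrac59(0,3)+\tfrac13(2,0)+\tfrac19(3,3),
\]
and therefore $\iota(x)=\frac59a^0+\frac13a^2+\frac19a^3$.

By Lemma~\ref{lem:face}, all rivals of $i$ have regret zero at $a^2$. So does player $i$, whose cost $0$ is minimal by~\ref{L2}. Thus $a^2$ is a GNE. Its $x$-part has $x_i=2$ and $x_{-i}=0$. This is not an equilibrium of $I$, because every rival gains by playing $3$. This contradicts exactness.
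\end{proof}

\begin{remark}
If convex non-linear costs are acceptable, then one additional variable per player suffices for closed instances. Take $C$ from the proof of Theorem~\ref{thm:main}. The function $f_i(x,s):=\inf\{z_i\mid(x,z,s)\in C\}$ is finite, convex and nonincreasing in $s$ on the projection of $C$ to the coordinates $(x,s)$. Consider the game on this projection with the convex costs $f_i-e_i$. As in Lemma~\ref{lem:rebate}, all slacks vanish at an equilibrium, so it has the form $(x,q(x))$ with $x\in\F$. At such a point player $i$ has cost $\pi_i(x)$. Her optimal value is $v_i(x_{-i})$, because the proof of ``$\supseteq$'' in~\ref{C2} did not use $z_{-i}$. Hence the equilibria are exactly the points $(x,q(x))$ with $x\in\E$.
\end{remark}

\section{Integer and Mixed-Integer GNEPs}\label{sec:poly}
The frame in the proof of Theorem~\ref{thm:main} is a convex hull involving all feasible profiles. It may be hard to handle even if every player has an easy problem. We now construct a polyhedral frame without this drawback. Some restriction on the instance is necessary.

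\begin{example}\label{ex:milp}
Player~1 minimizes $-x_1$ subject to $x_1\in\{0,1\}$ and $x_1\le x_2$. Player~2 has cost zero and chooses $x_2\in[0,1]$. Then $\E=(\{0\}\times[0,1))\cup\{(1,1)\}$ is not closed. If $W$ is a polyhedron, then by Lemma~\ref{lem:face} the equilibria of $I(W)$ form a finite union of faces, whose projection is closed. So this mixed-integer linear game has no exact linear convexification with polyhedral $W$.
\end{example}

Assume that $X_i(x_{-i})\subseteq\Z^{l_i}\times\R^{k_i-l_i}$, and denote the first $l_i$ coordinates of $x_i$ by $\xi_i$. Assume also that there is an integer $R\ge1$ with $S_i\subseteq[-R,R]^k$ and $|\pi_i|\le R$ on $S_i$ for all $i$. Let $\Lambda:=\prod_i\{-R,\dots,R\}^{l_i}$ and $D:=[-R,R]^k\times[-R,\infty)^n$.

\begin{definition}
A \emph{fibre description} of $I$ consists of rational polyhedra $P_0(p)\subseteq D$ and $P_i(p_{-i})\subseteq D$ for $p\in\Lambda$ and $i\in N$, each closed under increasing $z$, such that:
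\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $P_0(p)=\{(x,z)\mid x\in\F,\ \xi=p,\ z\ge\pi(x)\}$;
\item\label{P2} for $x\in\F$ and $z_{-i}\ge-R\one$, we have $((y_i,x_{-i}),z)\in P_i(\xi_{-i})$ if and only if $(y_i,z_i)\in\Phi_i(x_{-i})$.
\end{enumerate}
\end{definition}

Every bounded purely integer game with rational costs has a fibre description. There, $P_0(p)$ is empty or a translated orthant, and one can take
\[
P_i(p_{-i})=\{(x,z)\in D\mid x_{-i}=p_{-i},\ (x_i,z_i)\in\Phi_i(p_{-i})\},
\]
where $\Phi_i$ is formed from the strategies in $[-R,R]^{k_i}$. The set $\rdom X_i$ need not be known. Another class are the bounded hole-free linear mixed-integer GNEPs of~\cite[Section~3.2]{HS} with rational data. In these games, costs and constraints are linear, and the continuous relaxation of $X_i(x_{-i})$ equals its convex hull for $x_{-i}\in\rdom X_i$. There, $P_i(p_{-i})$ is cut out of $D$ by the linear constraints of player $i$ and by $z_i\ge\pi_i(x)$.

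We use the theorem of Gr\"otschel, Lov\'asz and Schrijver~\cite[Chapter~6]{GLS} that separation and linear optimization are oracle-polynomially equivalent for rational polyhedra with a given bound on their facet complexity. We also use that facet complexity and vertex complexity are polynomially related.

\begin{theorem}\label{thm:poly}
If $I$ has a fibre description, then it has an exact linear convexification with $d_i=2$ and $c_i(u)=z_i$ in which $W$ is a rational polyhedron.

Suppose that the polyhedra of the description are given by separation oracles and have facet complexity at most $\varphi$. Then the separation problem for $W$ can be solved in oracle time polynomial in $k$, $\varphi$, $\log R$ and the size of the query point. Only the $n+1$ polyhedra belonging to a single $p\in\Lambda$ are queried.
\end{theorem}
\begin{proof}
For $p\in\Lambda$, consider the affine functions $\ell_j(u,p):=s_j-2p_j^\top\xi_j+\|p_j\|^2$ of $u$. We choose $q_j(x_j):=\max_{p\in\Lambda}(2p_j^\top\xi_j-\|p_j\|^2)$, so that $\sigma_j(u)=\min_{p\in\Lambda}\ell_j(u,p)$.

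Let $\psi:\R\to\R$ be the convex function that interpolates $t^2$ linearly between consecutive integers. For $m\in\Z$ we have $\psi(t)-2mt+m^2=\psi(t-m)\ge|t-m|$. Hence the constraints
\begin{equation}\label{eq:box}
(x,z)\in D,\qquad s_j\ge\sum_{h=1}^{l_j}\psi(\xi_{jh})\quad\text{for all }j\in N
\end{equation}
imply
\begin{equation}\label{eq:l1}
\ell_j(u,p)\ge\|\xi_j-p_j\|_1\qquad\text{for all }j\in N,\ p\in\Lambda.
\end{equation}
For a polyhedron $P$ of the description, we form the disjunctive hull (cf.~Balas~\cite{Balas})
\[
\widehat P:=\conv\Big(\big(P\times[0,\infty)\big)\cup\big(D\times[\tfrac13,\infty)\big)\Big).
\]
It is a rational polyhedron, since the two parts have the same recession cone unless $P$ is empty. Moreover, $(x,z,0)\in\widehat P$ if and only if $(x,z)\in P$. Let $C$ be the rational polyhedron defined by~\eqref{eq:box} and
\begin{equation}\label{eq:cond}
\Big(x,z,\sum_{j\in N}\ell_j(u,p)\Big)\in\widehat P_0(p),\qquad\Big(x,z,\sum_{j\ne i}\ell_j(u,p)\Big)\in\widehat P_i(p_{-i})\qquad\text{for all }p\in\Lambda,\ i\in N.
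\end{equation}
Given~\eqref{eq:box}, a constraint in~\eqref{eq:cond} holds automatically if its sum is at least $\frac13$.

We show that $C$ is a frame. We have $C+K=C$, and $\sigma\ge0$ on $C$ by~\eqref{eq:l1}. If $u\in C$ and $\sigma(u)=0$, then there is $p\in\Lambda$ with $\ell_j(u,p)=0$ for all $j$. Hence $(x,z)\in P_0(p)$, so $x\in\F$ and $z\ge\pi(x)$. Conversely, let $u=(x,z,q(x))$ with $x\in\F$ and $z\ge\pi(x)$. Then $s_j=\|\xi_j\|^2$, so~\eqref{eq:box} holds and $\ell_j(u,p)=\|\xi_j-p_j\|^2$. Every sum in~\eqref{eq:cond} is therefore $0$ or at least $1$, and the constraints with sum $0$ hold by~\ref{P1} and~\ref{P2}. This proves~\ref{C1}.

For~\ref{C2}, let $x\in\F$ and $u=((y_i,\zeta,t),\iota(x)_{-i})$. The constraint belonging to $P_i(\xi_{-i})$ has sum $0$. By~\ref{P2}, it holds if and only if $(y_i,\zeta)\in\Phi_i(x_{-i})$. Suppose that it holds and that $t$ is large. Then~\eqref{eq:box} is satisfied, and all other sums in~\eqref{eq:cond} are at least $1$, since they contain either $\ell_i$ or a term $\ell_j$ with $j\ne i$ and $p_j\ne\xi_j$. So $u\in C$, and~\ref{C2} follows.

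By Lemma~\ref{lem:rebate}, the set $W$ in~\eqref{eq:W} gives an exact linear convexification. Each $e_i$ is the minimum of finitely many rational affine functions. Selecting one of them for every $i$ gives an affine map $\tilde e\ge e$, and $C+K=C$ implies
\begin{equation}\label{eq:sel}
W=\bigcap_{\tilde e}\{u\mid(x,z+\tilde e(u),s)\in C\}.
\end{equation}
Thus $W$ is a rational polyhedron.

Finally, let a query point $u$ be given. Let $p\in\Lambda$ be coordinatewise nearest to $\xi$. Then $\sigma_j(u)=\ell_j(u,p)$ for all $j$, so we can read off a selection with $\tilde e(u)=e(u)$. By~\eqref{eq:sel}, it suffices to solve the separation problem for $C$ at $(x,z+e(u),s)$ and to substitute $z+\tilde e(u)$ for $z$ in the inequality found.

The constraints~\eqref{eq:box} are separated directly, using the linear pieces of $\psi$ that are active at $\xi$. If they hold, then by~\eqref{eq:l1} every sum in~\eqref{eq:cond} is at least $\frac12$, except possibly those belonging to $P_0(p)$ and to $P_i(p_{-i})$, $i\in N$. So only $n+1$ constraints remain. Linear optimization over $\widehat P$ amounts to optimizing over its two parts, and the vertex complexity of $\widehat P$ is polynomially bounded. By~\cite{GLS}, we can separate over $\widehat P$ in oracle-polynomial time.
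\end{proof}

The players' own problems cannot be bypassed, since by~\ref{L2} each $\Phi_i(x_{-i})$ with $x\in\F$ is obtained by projecting a slice of $W$. Theorem~\ref{thm:poly} says that joint convexity and exactness add only a polynomial overhead to them.

\begin{example}[Capacitated Discrete Flow Games]
In the flow games of~\cite[Example~2]{HS}, every player routes an integral flow within the capacities left by her rivals, at a cost that is linear in her own flow. For integral $p_{-i}$ her flow polytope is integral, so $\Phi_i(p_{-i})$ has an explicit linear description of polynomial size. For rational data, Theorem~\ref{thm:poly} therefore gives a jointly convex linear GNEP with polynomial-time separation whose equilibria correspond exactly to the integral equilibria. In contrast, deciding whether $\conv\F$ is nonempty is NP-hard already for two players, as it includes the directed two edge-disjoint paths problem~\cite{FHW}.
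\end{example}

\section{Convexification without Shared Constraints}\label{sec:nep}
Many methods for jointly convex games compute only \emph{normalized} equilibria, that is, points $u\in W$ with $\sum_ic_i(u)\le\sum_ic_i(u_i',u_{-i})$ for all $u'\in W$. The equilibria in Theorem~\ref{thm:main} are not of this kind. One would therefore like to strengthen the theorem so that they are, or even so that the new game is a standard NEP. This is impossible, even with arbitrary continuous costs and any finite number of additional players and variables.

\begin{example}\label{ex:thomae}
For $t\in[0,1]$, let $\theta(t):=1/b$ if $t=a/b$ in lowest terms, and let $\theta(t):=0$ if $t$ is irrational. Player~2 has cost zero and chooses $x_2\in[0,1]$. Player~1 minimizes $-x_1$ over $X_1(x_2):=\{0,\theta(x_2)\}$, where $X_1(x_2):=\emptyset$ for $x_2\notin[0,1]$. This instance is compact, and $\E=\{(\theta(t),t)\mid t\in[0,1]\}$.

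The intersection of $\E$ with the line $x_1=0$ is a copy of the irrational numbers in $[0,1]$. By Baire's theorem, $\E$ is therefore not a countable union of compact sets. On the other hand, for continuous costs and closed constraint sets, the equilibria of a standard NEP form a closed subset of a Euclidean space, and so do the normalized equilibria of a jointly convex game. Every continuous image of such a set is a countable union of compact sets, and hence differs from $\E$.
\end{example}

If regrets are to be preserved along a continuous lifting, we can say exactly when the shared constraints can be dropped.

\begin{theorem}\label{thm:nep}
Let $I$ be compact with $\F\ne\emptyset$. The following statements are equivalent.
\begin{enumerate}
\item\label{n1} For every $i\in N$, the value function $v_i$ is continuous on $\rdom X_i$.
\item\label{n2} There is a standard NEP with closed convex strategy sets $U_i\subseteq\R^{k_i+1}$ and continuous costs $c_i$, each convex in $u_i$, together with a continuous lifting $\iota:\F\to\prod_iU_i$, such that player $i$ has regret $r_i(x)$ at $\iota(x)$ for all $x\in\F$ and $i\in N$, and the equilibrium set is $\iota(\E)$.
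\end{enumerate}
\end{theorem}
\begin{proof}
$\ref{n2}\Rightarrow\ref{n1}$: In a standard NEP with continuous costs, the regret is a supremum of continuous functions, so it is lower semicontinuous. Thus $x\mapsto v_i(x_{-i})=\pi_i(x)-r_i(x)$ is upper semicontinuous on $\F$. Since $\F$ is compact, $v_i$ is upper semicontinuous on its projection $\rdom X_i$. It is also lower semicontinuous there, because $S_i$ is compact and $\pi_i$ is continuous.

$\ref{n1}\Rightarrow\ref{n2}$: Let $Y=\prod_iY_i$ be a compact box containing all $S_i$. By Tietze's theorem, $v_i$ extends from $\rdom X_i$ to a continuous function $\tilde v_i$. Let $\omega_i$ be the modulus of continuity of $x\mapsto\pi_i(x)-\tilde v_i(x_{-i})$ on $Y$. It is continuous with $\omega_i(0)=0$, since $Y$ is compact and convex. Define the penalized cost
\[
g_i(x):=\pi_i(x)+\omega_i(\dist(x,S_i))+\dist(x,S_i).
\]
As $\pi_i\ge\tilde v_i$ on $S_i$, we have $g_i(x)\ge\tilde v_i(x_{-i})+\dist(x,S_i)$ on $Y$. Consequently, for $x_{-i}\in\rdom X_i$, the minimum of $g_i(\cdot,x_{-i})$ over $Y_i$ equals $v_i(x_{-i})$, and it is attained exactly at the best responses in $X_i(x_{-i})$.

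Let $\sigma_i:=s_i-\|x_i\|^2$, let $U_i:=\{(x_i,s_i)\mid x_i\in Y_i,\ \sigma_i\ge0\}$, and let $\iota(x):=(x_i,\|x_i\|^2)_{i\in N}$. With $\mu$ ranging over the probability measures on $Y_i$, put
\[
f_i(u_i,x_{-i}):=\min\Big\{\int g_i(y,x_{-i})\,d\mu(y)\;\Big|\;\int y\,d\mu(y)=x_i,\ \int\|y\|^2\,d\mu(y)\le s_i\Big\}.
\]
This function is convex in $u_i$ and nonincreasing in $s_i$. It satisfies
\begin{equation}\label{eq:sand}
\min_{y\in Y_i}g_i(y,x_{-i})\le f_i(u_i,x_{-i})\le g_i(x),
\end{equation}
with equality on the right if $\sigma_i=0$, since then only the point mass at $x_i$ is admissible.

We check that $f_i$ is continuous. Fix $x_{-i}$. Lower semicontinuity in $u_i$ follows from the weak compactness of the set of probability measures on $Y_i$. Upper semicontinuity at points with $\sigma_i=0$ follows from~\eqref{eq:sand}. A point with $\sigma_i>0$ has a neighbourhood in $U_i$ that is a polytope, and a finite convex function on a polytope is upper semicontinuous~\cite[Theorem~10.2]{Rock}. Joint continuity now follows from
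\[
|f_i(u_i,x_{-i})-f_i(u_i,x'_{-i})|\le\max_{y\in Y_i}|g_i(y,x_{-i})-g_i(y,x'_{-i})|.
\]
Hence the costs
\[
c_i(u):=f_i(u_i,x_{-i})-\min\big\{\sigma_i,\ 2\bar\sigma_i+\dist(x_{-i},\rdom X_i)\big\}
\]
are continuous, and convex in $u_i$.

If $\sigma=0$ and $x_{-i}\in\rdom X_i$, then the rebate of player $i$ is zero for all her deviations. By~\eqref{eq:sand}, her regret is then $g_i(x)-v_i(x_{-i})$. For $x\in\F$ this equals $r_i(x)$. In particular, all points of $\iota(\E)$ are equilibria.

Conversely, let $u$ be an equilibrium. Then $\sigma_i\ge2\bar\sigma_i+\dist(x_{-i},\rdom X_i)$ for all $i$, since otherwise player $i$ gains by raising $s_i$. Summing over $i$ shows that $\sigma=0$ and that $x_{-i}\in\rdom X_i$ for all $i$. Thus $g_i(x)=v_i(x_{-i})$, so $x_i$ is a best response in $X_i(x_{-i})$ for every $i$. This means $u\in\iota(\E)$.
\end{proof}

The implication $\ref{n2}\Rightarrow\ref{n1}$ uses neither convexity nor the dimension of the sets $U_i$. Condition~\ref{n1} holds for all finite games. More generally, it holds for all compact games in which $X_i(x_{-i})$ depends only on the integer variables of the rivals, the type of coupling studied in~\cite{Sag}. Indeed, $\rdom X_i$ then splits into finitely many disjoint compact pieces, and on each of them $v_i$ is the minimum of a continuous function over a fixed compact set. The condition fails in Example~\ref{ex:milp}.

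\section{Conclusions}
The side conditions in the convexification theorem of Harks and Schwarz, and their obstruction to joint convexity, disappear once every player has two additional variables. The costs then become linear, and with linear costs no player can do with fewer variables. For bounded integer games, the resulting shared set is as tractable as the players' own convexified problems.

Two limits remain. First, the reformulation does not make all equilibria accessible to methods for normalized equilibria, and Example~\ref{ex:thomae} shows that no reformulation with closed sets and continuous costs can do so in general. Second, our efficient construction does not cover all mixed-integer linear games. By Example~\ref{ex:milp}, a construction covering them cannot be polyhedral. We do not know whether a non-polyhedral shared set with an equally cheap separation problem always exists for these games.

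\end{document}
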